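\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{\textbf{Classical generators and algebraization of compact complex manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of To\"en and Vaqui\'e which characterizes
algebraizable compact complex manifolds by the saturation of their dg-category of
perfect complexes. The proof uses no moduli space, and shows that the existence of a
classical generator already forces algebraicity.
\end{abstract}

\tableofcontents

\section{Introduction}

The triangulated category $D_{parf}(X)$ of perfect complexes on a smooth and proper
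complex scheme $X$ is small in two respects, both established by Bondal and Van den
Bergh in \cite{bv}. It has a \emph{classical generator}, an object from which all
others are obtained by shifts, cones and direct summands, and its cohomological
functors of finite type are representable. The second property fails for compact
analytic surfaces without curves \cite[\S 5.6]{bv}, and more generally, by Oguiso
\cite{og}, for compact manifolds of dimension at least two without proper subvarieties
of positive dimension. Bondal and Van den Bergh proposed that it should single out the
algebraic spaces among compact complex manifolds. To\"en and Vaqui\'e \cite{tv} proved
a version of this for the dg-category $L_{parf}(X)$ underlying $D_{parf}(X)$, and
Montagnani \cite{mo} has since obtained a rigid analytic analogue.

The theorem of To\"en and Vaqui\'e is the equivalence of (1) and (2) below. We reprove
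it by way of the weaker condition (3).

\begin{thm}\label{ti}
For a compact complex manifold $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is algebraizable, i.e.\ it is the analytification of an algebraic space.
\item The dg-category $L_{parf}(X)$ is saturated.
\item The triangulated category $D_{parf}(X)$ has a classical generator.
\end{enumerate}
\end{thm}

The implication $(2)\Rightarrow(3)$ is immediate and $(1)\Rightarrow(2)$ is standard.
The only earlier proof of $(2)\Rightarrow(1)$ known to us is that of \cite{tv}. It
starts from the algebraicity of the moduli stack of objects in a saturated dg-category
\cite{tova}, computes the analytification of the space of simple objects, and embeds
$X$ in it as an open subspace. We have not found the implication $(3)\Rightarrow(1)$
in the literature.

Our proof of $(3)\Rightarrow(1)$ has three steps. We first choose a sheaf $G$ of least
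rank among those which generate the skyscraper sheaves away from a proper analytic
subset $Z$. Minimality prevents $G$ from having nilpotent meromorphic endomorphisms
(Prop.~\ref{pmin}). Next we restrict $G$ to a very general fibre $F$ of the algebraic
reduction of $X$, allowing poles along $Z$. The trace form shows that the resulting
sheaf has a semisimple endomorphism algebra (Prop.~\ref{pss}). Finally, such a sheaf
generates only complexes whose cohomology has free stalks outside $Z$
(Lem.~\ref{lring}). As it generates the restriction of a skyscraper sheaf, $F$ is a
point. So $X$ is a Moishezon manifold, and we conclude by Artin's theorem, as is done in
\cite{tv}. No dg-category, stack or deformation theory enters this argument. It relies
instead on the classical theorems listed in \S\ref{sclass}, among them resolution of
singularities.

Lemma~\ref{lring} is Ringel's process of simplification \cite[1.2]{ri}. Its use to show
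that an object is not a classical generator appears, for projective curves, in an
example of de Jong written up by Pirozhkov \cite[\S 3]{pi}. The idea that an abelian
category of finite length obstructs finiteness properties of a non-algebraic manifold
is already present in \cite[\S 5]{bv}. \\

Section 2 collects what we need from bimeromorphic geometry, and Section 3 proves
Ringel's lemma in the form we use. The three steps are carried out in Section 4. The
implication $(1)\Rightarrow(2)$ is treated in the appendix.

\section{Review of bimeromorphic geometry}

This section states the classical theorems that we use, and derives from them a lemma
on meromorphic sections of vector bundles.

From now on a \emph{manifold} is a compact connected complex manifold. We write $K(X)$
for the field of meromorphic functions on $X$. A subset of $X$ is \emph{thin} if it is
closed, analytic and different from $X$. By Baire's theorem, countably many thin subsets
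never cover $X$. \emph{Divisors} are effective and may be empty. A \emph{modification}
is a holomorphic map of manifolds $X'\to X$ which is an isomorphism over the complement
of a thin subset. Algebraic spaces are of finite type over $\CC$ and, as usual,
quasi-separated.

\subsection{Modifications and algebraic reduction}\label{sclass}

Let $X$ be a manifold.

\begin{description}
\item[(A) Modifications] (Hironaka, Rossi; see \cite{hi,ro,bm} and \cite[\S 2]{ue}).
For a coherent sheaf $G$ on $X$ there is a modification $\pi$ such that
$\pi^{*}G/\mathrm{torsion}$ is locally free. For a thin subset $Z$ there is a
modification $\pi$, an isomorphism over $X\setminus Z$, such that $\pi^{-1}(Z)$ is a
divisor. Every modification $\pi:X'\to X$ has connected fibres and satisfies
$K(X')=K(X)$ and $\mathbb{R}\pi_{*}\OO_{X'}\simeq\OO_{X}$.

\item[(B) Algebraic reduction] (see \cite[\S 3]{ue}).
After replacing $X$ by a modification, there is a surjective holomorphic map $f:X\to Y$
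with connected fibres, onto a projective manifold, such that $f^{*}:K(Y)\to K(X)$ is
bijective. We call such a map an \emph{algebraic reduction}. By (A), its composite with
a further modification is again one.

\item[(C) Direct images] (Grauert; see \cite[Ch.~III]{bs}).
Let $f:X\to Y$ be a surjective holomorphic map of manifolds. The functors $R^{i}f_{*}$
preserve coherence. If $W$ is a vector bundle on $X$, then for $y$ outside a thin subset
of $Y$ the map $f$ is a submersion along $F=f^{-1}(y)$ and the restriction map
$(f_{*}W)_{y}\to H^{0}(F,W|_{F})$ is surjective.

\item[(D) Global generation] (Serre \cite{se}).
If $M$ is a coherent analytic sheaf on a projective manifold and $H$ is a hyperplane
section, then for large $l$ the sheaf $M(lH)$ is generated by finitely many global
sections.

\item[(E) Moishezon manifolds] (Artin \cite[\S 7]{ar}, Moishezon \cite{moi}).
The following are equivalent: $X$ is algebraizable; $K(X)$ has transcendence degree
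$\dim X$; there is a modification $X'\to X$ with $X'$ projective.
\end{description}

\subsection{Meromorphic sections on a very general fibre}

Let $V$ be a vector bundle on $X$. Its meromorphic sections, that is the sections of
$V(D)$ for all divisors $D$, form a $K(X)$-vector space of finite dimension. Indeed,
choose meromorphic sections with $e_{1}\wedge\dots\wedge e_{r}\neq0$ and $r$ maximal. By
Cramer's rule, any other is a unique linear combination of the $e_{i}$ with meromorphic
coefficients.

Let $Z$ be a divisor on $X$ and $F\subset X$ a compact connected submanifold not
contained in $Z$. We write
$$\OO_{F}(*Z):=\bigcup_{m\geq0}\OO_{X}(mZ)|_{F},\qquad
V_{F}(*Z):=V|_{F}\otimes_{\OO_{F}}\OO_{F}(*Z).$$
The stalks of $\OO_{F}(*Z)$ are obtained from those of $\OO_{F}$ by inverting a local
equation of $Z$, so this sheaf is flat over $\OO_{F}$.

\begin{lem}\label{lspan}
Let $f:X\to Y$ be an algebraic reduction and $V$ a vector bundle on $X$. Let
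$e_{1},\dots,e_{r}$ be a $K(X)$-basis of its meromorphic sections, and $Z$ a divisor
containing their poles. There is a countable union $\Sigma\supset Z$ of thin subsets of
$X$ such that, for $x\notin\Sigma$, the fibre $F$ of $f$ through $x$ is a manifold of
dimension $\dim X-\dim Y$, and the $e_{i}|_{F}$ span $H^{0}(F,V_{F}(*Z))$ over $\CC$.
\end{lem}

\textit{Proof:} Fix $m\geq0$, put $W=V(mZ)$, and let $H$ be a hyperplane section of $Y$
(empty if $Y$ is a point). By (C) and (D), some twist $(f_{*}W)(lH)$ is generated by
finitely many global sections $s_{\alpha}$. These are meromorphic sections of $V$. Since
$K(X)=f^{*}K(Y)$, we can write
$$s_{\alpha}=\sum_{i}f^{*}(c_{\alpha i})\,e_{i},\qquad c_{\alpha i}\in K(Y).$$
Let $Y_{m}\subset Y$ be the union of $H$, the poles of the $c_{\alpha i}$, and the thin
subset attached to $W$ by (C). Put $\Sigma=Z\cup\bigcup_{m}f^{-1}(Y_{m})$.

Let $x\notin\Sigma$ and $y=f(x)$. The fibre $F=f^{-1}(y)$ is connected, smooth of the
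stated dimension, and not contained in $Z$. For each $m$, the space
$H^{0}(F,V(mZ)|_{F})$ is spanned by the sections
$s_{\alpha}|_{F}=\sum_{i}c_{\alpha i}(y)\,e_{i}|_{F}$. As $F$ is compact,
$H^{0}(F,V_{F}(*Z))$ is the union of these spaces.
\hfill $\Box$

\section{Thick subcategories generated by one sheaf}

For a manifold $X$, let $D(X)$ be the derived category of all $\OO_{X}$-modules. As $X$
is smooth and compact, $D_{parf}(X)\subset D(X)$ consists of the complexes with bounded
coherent cohomology. It contains the skyscraper sheaves $k(x)$, $x\in X$. A full
triangulated subcategory is \emph{thick} if it is closed under direct summands, and
$\langle E\rangle$ denotes the smallest thick subcategory containing $E$. Thus $E$ is a
classical generator of $D_{parf}(X)$ when $\langle E\rangle=D_{parf}(X)$.

The following lemma comes from \cite[1.2]{ri} (compare \cite[\S 3]{pi}). The sheaf $P$
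is not assumed to be coherent.

\begin{lem}\label{lring}
Let $F$ be a manifold, $x\in F$, and $P$ an $\OO_{F}$-module. Assume that
$\mathrm{End}(P)$ is a finite-dimensional semisimple $\CC$-algebra and that $P_{x}$ is a
projective $\OO_{F,x}$-module. Then $\underline{H}^{n}(E)_{x}$ is projective for every
$E\in\langle P\rangle\subset D(F)$ and every $n$.
\end{lem}

\textit{Proof:} The algebra $\mathrm{End}(P)$ is a product of matrix algebras. Its
diagonal matrix units give a decomposition $P=S_{1}\oplus\dots\oplus S_{t}$ in which
every non-zero morphism $S_{i}\to S_{j}$ is an isomorphism. Let $\mathcal{W}$ be the
class of $\OO_{F}$-modules $M$ having a finite filtration
$0=M_{0}\subset\dots\subset M_{l}=M$ whose successive quotients are each isomorphic to
some $S_{i}$. This class contains $P$ and is closed under extensions, and its members
have projective stalks at $x$.

Let $v:S_{i}\to N$ be non-zero, with $N\in\mathcal{W}$, and take the least $j$ such that
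$v(S_{i})\subset N_{j}$. The induced map $S_{i}\to N_{j}/N_{j-1}$ is non-zero, hence an
isomorphism. So $v$ is injective and $N_{j}=N_{j-1}\oplus v(S_{i})$, whence
$N/v(S_{i})\in\mathcal{W}$.

We deduce that the kernel and cokernel of any morphism $u:M\to N$ between members of
$\mathcal{W}$ lie in $\mathcal{W}$. We use induction on the length $l$ of the filtration
of $M$, the case $l=0$ being trivial. By the previous paragraph, $u|_{M_{1}}$ is
injective or zero, and the induction hypothesis applies to
$$\bar u:M/M_{1}\longrightarrow N/u(M_{1}).$$
The maps $u$ and $\bar u$ have the same cokernel. If $u|_{M_{1}}$ is injective they have
isomorphic kernels, and if it is zero then $\ker u$ is an extension of $\ker\bar u$ by
$M_{1}$. This completes the induction.

By the long exact cohomology sequence, the complexes with all cohomology sheaves in
$\mathcal{W}$ form a triangulated subcategory of $D(F)$. Their direct summands form a
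thick subcategory, because the cone of a morphism $u$ is a summand of the cone of
$u\oplus0$. This subcategory contains $P$, hence $\langle P\rangle$, and the cohomology
sheaves of its objects have projective stalks at $x$.
\hfill $\Box$

\section{The algebraicity criterion}

We can now prove Theorem~\ref{ti}. Following \cite{tova,tv}, call a dg-category
\emph{saturated} when it is quasi-equivalent to the dg-category of perfect modules over
a dg-algebra $B$ which is proper ($H^{*}(B)$ has finite dimension) and smooth ($B$ is
perfect over $B\otimes B^{op}$). The module $B$ is then a classical generator, so (2)
implies (3). Condition (3) passes to connected components, and a finite product of
saturated dg-categories is saturated. It is therefore enough to prove
$(3)\Rightarrow(1)$ and $(1)\Rightarrow(2)$ for connected $X$. The second implication is
Proposition~\ref{pnec}, and the first is the following.

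\begin{thm}\label{tmain}
A manifold $X$ such that $D_{parf}(X)$ has a classical generator is algebraizable.
\end{thm}

\subsection{A generator of least rank}

The hypothesis will only be used through a weaker notion, which is stable under
modifications.

\begin{df}\label{dpair}
Let $G$ be a coherent sheaf on a manifold $X$ and $Z\subset X$ a thin subset. Let
$\langle G\rangle_{Z}$ be the smallest thick subcategory of $D_{parf}(X)$ containing $G$
and all coherent sheaves supported in $Z$. We call $(G,Z)$ a \emph{generating pair} if
$k(x)\in\langle G\rangle_{Z}$ for every $x\in X$. Its \emph{rank} is the generic rank
of $G$.
\end{df}

In a generating pair, $Z$ may be enlarged at will. If a morphism of $D_{parf}(X)$ is an
isomorphism outside $Z$, its cone lies in $\langle G\rangle_{Z}$, so its source lies in
$\langle G\rangle_{Z}$ if and only if its target does.

A generating pair can be pulled back along a modification $\pi:X'\to X$. Enlarge $Z$, if
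necessary, so that over $X\setminus Z$ the map $\pi$ is an isomorphism and $G$ is
locally free. Put $G'=\pi^{*}G/\mathrm{torsion}$ and $Z'=\pi^{-1}(Z)$. The map
$\mathbb{L}\pi^{*}G\to G'$ is an isomorphism outside $Z'$, so $\mathbb{L}\pi^{*}$ sends
$\langle G\rangle_{Z}$ into $\langle G'\rangle_{Z'}$. Since
$k(x')\simeq\mathbb{L}\pi^{*}k(\pi(x'))$ for $x'\notin Z'$, the pair $(G',Z')$ is
generating. It has the same rank as $(G,Z)$.

\begin{prop}\label{pmin}
Suppose that $D_{parf}(X)$ has a classical generator. Then some modification of $X$
carries an algebraic reduction and a generating pair $(G,Z)$ such that $Z$ is a divisor
and $G$ is a vector bundle with no non-zero nilpotent meromorphic endomorphism.
\end{prop}

\textit{Proof:} If $E$ is a classical generator, then
$(\bigoplus_{n}\underline{H}^{n}(E),\emptyset)$ is a generating pair. Among all
generating pairs on all modifications of $X$, choose one, $(G,Z)$, of least rank. Using
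(B) and (A), pull it back three times: first to obtain an algebraic reduction, then to
make $G$ locally free, and last to make $Z$ a divisor. Each step preserves the rank and
the properties already obtained, and the last requires no enlargement of $Z$.

If $G$ has a non-zero nilpotent meromorphic endomorphism, then it has one, $a$, with
$a^{2}=0$. Let $D$ be the divisor of poles of $a$, and consider the coherent subsheaves
of $G$
$$I=\mathrm{im}\bigl(a:G(-D)\to G\bigr),\qquad N=\ker\bigl(a:G\to G(D)\bigr).$$
Then $I\subset N$, the rank of $I$ is positive, and there is an exact sequence
$$0\longrightarrow N\longrightarrow G\longrightarrow I(D)\longrightarrow0.$$
Put $G_{1}=I\oplus N/I$. The category $\langle G_{1}\rangle_{Z\cup D}$ contains $I$ and
$N/I$, hence $N$. It contains $I(D)$, because $I\to I(D)$ is an isomorphism outside $D$.
So it contains $G$, and $(G_{1},Z\cup D)$ is a generating pair. But
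$\mathrm{rk}\,G_{1}=\mathrm{rk}\,N<\mathrm{rk}\,G$, which contradicts minimality.
\hfill $\Box$ \\

By (E), our task is to show that $K(X)$ has transcendence degree $\dim X$, and a
modification changes neither number. We therefore assume from now on that the algebraic
reduction $f:X\to Y$ and the pair $(G,Z)$ of Proposition~\ref{pmin} are defined on $X$
itself.

\subsection{Restriction of $G$ to a fibre}

Let $A$ be the $K(X)$-algebra of meromorphic endomorphisms of $G$, that is of
meromorphic sections of $V=\mathcal{E}nd(G)$. Choose a basis $e_{1},\dots,e_{r}$ of $A$,
and enlarge the divisor $Z$ so that it contains the poles of the $e_{i}$.

\begin{prop}\label{pss}
There is a point $x\in X\setminus Z$ such that the fibre $F$ of $f$ through $x$ is a
manifold of dimension $\dim X-\dim Y$, and the $\OO_{F}$-module $P=G_{F}(*Z)$ has a
finite-dimensional semisimple endomorphism algebra.
\end{prop}

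\textit{Proof:} The trace of endomorphisms of $G$ gives a $K(X)$-bilinear form
$(a,b)\mapsto\mathrm{tr}(ab)$ on $A$. If $a$ is in its kernel, then
$\mathrm{tr}(a^{k})=0$ for all $k\geq1$, so $a$ is nilpotent, and $a=0$ by
Proposition~\ref{pmin}. Thus the meromorphic function
$$\delta=\det\bigl(\mathrm{tr}(e_{i}e_{j})\bigr)_{i,j},$$
which is holomorphic outside $Z$, is not zero. Apply Lemma~\ref{lspan} to $V$, and
choose $x\notin\Sigma$ with $\delta(x)\neq0$.

An $\OO_{F}$-linear endomorphism of $P$ is automatically $\OO_{F}(*Z)$-linear. Hence
$\mathrm{End}(P)=H^{0}(F,V_{F}(*Z))$, and this algebra is spanned over $\CC$ by the
$e_{i}|_{F}$. Let $b=\sum_{i}\lambda_{i}e_{i}|_{F}$ belong to its radical. For each $j$
the product $b\cdot e_{j}|_{F}$ is nilpotent, so its value at $x$ has trace zero:
$$\sum_{i}\lambda_{i}\,\mathrm{tr}(e_{i}e_{j})(x)=0\qquad(1\leq j\leq r).$$
As $\delta(x)\neq0$, all the $\lambda_{i}$ vanish. The radical is therefore zero.
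\hfill $\Box$

\subsection{Algebraicity of $X$}

\textit{Proof of Theorem~\ref{tmain}:} Take $x$, $F$ and $P$ as in
Proposition~\ref{pss}, and let $\iota:F\hookrightarrow X$ be the inclusion. Consider the
exact functor
$$\Phi:D_{parf}(X)\longrightarrow D(F),\qquad
\Phi(E)=\mathbb{L}\iota^{*}E\otimes_{\OO_{F}}\OO_{F}(*Z).$$
It sends $G$ to $P$. If $M$ is a coherent sheaf supported in $Z$, the cohomology sheaves
of $\mathbb{L}\iota^{*}M$ are coherent and supported in $Z\cap F$. By the
Nullstellensatz they are locally killed by a power of an equation of $Z$, so
$\Phi(M)=0$. It follows that $\Phi$ sends $\langle G\rangle_{Z}$ into
$\langle P\rangle$. In particular $\Phi(k(x))\in\langle P\rangle$.

Since $x\notin Z$, the stalk $P_{x}$ is free, and $\underline{H}^{0}(\Phi(k(x)))_{x}$ is
the residue field of the local ring $\OO_{F,x}$. By Lemma~\ref{lring} this residue field
is a projective, hence free, $\OO_{F,x}$-module. So the maximal ideal of $\OO_{F,x}$ is
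zero, and $\dim F=0$. Therefore $\dim X=\dim Y$, which is the transcendence degree of
$K(Y)\simeq K(X)$. By (E), this proves the theorem.
\hfill $\Box$

\begin{rmk}
\emph{The definition of a saturated \emph{triangulated} category in \cite{bv} does not
ask for a generator. Theorem~\ref{tmain}, like the theorem of \cite{tv}, therefore does
not decide the question of Bondal and Van den Bergh in its original form.}
\end{rmk}

\appendix

\section{Derived categories of algebraizable manifolds}

This appendix proves the implication $(1)\Rightarrow(2)$. As in \cite[App.~B]{tv}, we
compare $X$ with a projective modification. The descent of smoothness is a special case
of a known property of semi-orthogonal components (see \cite{ls}), and we include its
short proof.

We use two standard facts. The first is the intrinsic form of the definition
\cite[\S 2.2]{tova}. A pretriangulated dg-category $T$, whose homotopy category $[T]$ is
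idempotent complete, is saturated if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] Each complex $T(a,b)$ has finite-dimensional total cohomology.
\item[(ii)] $[T]$ has a classical generator.
\item[(iii)] The diagonal bimodule $T(-,-)$ lies in the thick subcategory of the derived
category of bimodules generated by the $T(-,u)\otimes T(v,-)$, for $u,v\in T$.
\end{enumerate}
The second is that the dg-category of perfect complexes on a smooth projective variety
is saturated \cite[Lem.~3.27]{tova}. By GAGA \cite{se}, the same holds for the
associated manifold.

\begin{prop}\label{pnec}
If a manifold $X$ is algebraizable, then $L_{parf}(X)$ is saturated.
\end{prop}

\textit{Proof:} By (E) there is a modification $\pi:X'\to X$ with $X'$ projective, so
that $T'=L_{parf}(X')$ is saturated. By (A) and the projection formula,
$\mathbb{R}\pi_{*}\mathbb{L}\pi^{*}\simeq\mathrm{id}$ on $D_{parf}(X)$. Up to
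quasi-equivalence, pull-back thus identifies $T=L_{parf}(X)$ with a full dg-subcategory
of $T'$. By (C) and duality of perfect complexes, the inclusion $[T]\subset[T']$ has a
right adjoint $\rho$ and a left adjoint $\lambda$, given by
$$\rho(u)=\mathbb{R}\pi_{*}u,\qquad
\lambda(v)=\bigl(\mathbb{R}\pi_{*}(v^{\vee})\bigr)^{\vee}.$$
The objects of $[T]$ are those $u$ for which $\rho(u)\to u$ is invertible. So $[T]$ is
thick in $[T']$, and hence idempotent complete.

Condition (i) is inherited from $T'$. The functor $\rho$ is exact and essentially
surjective, so it takes a classical generator to a classical generator, which gives
(ii). For (iii), restrict bimodules from $T'$ to $T$. This exact functor takes the
diagonal to the diagonal. For $u,v\in T'$, cocycles representing $\rho(u)\to u$ and
$v\to\lambda(v)$ induce a quasi-isomorphism of bimodules
$$T(-,\rho(u))\otimes T(\lambda(v),-)\longrightarrow
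\bigl(T'(-,u)\otimes T'(v,-)\bigr)\big|_{T}.$$
So (iii) for $T'$ implies (iii) for $T$.
\hfill $\Box$

\end{document}
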